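\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mbar}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Birational models of smooth proper stacks over $\Z$]{On the birational
models of smooth proper stacks over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth proper Deligne--Mumford stack over $\Z$ need not be
birational, or even stably birational, to a variety with potentially good
reduction at a given prime~$p$. The examples are quotients of $\mbar{1,n}$ by
permutation groups. The obstruction is a cusp form of weight~$8$ and
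level~$p$, which is absent from the cohomology of the stack but occurs in the
cohomology of every smooth proper birational model.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we answer, in the negative, the question whether a smooth proper
Deligne--Mumford stack over $\Z$ can always be replaced by a smooth proper
$\Z$-scheme with the same function field. Smooth proper schemes over $\Z$ are
subject to strong restrictions, found by Fontaine \cite{Fo} and, for surfaces,
by Schr\"oer \cite{Sc} and Bernasconi, Martin and Patakfalvi \cite{BMP}.
Smooth proper stacks over $\Z$ are much easier to come by. One may hope to
turn them into schemes by resolving the coarse space, by modifying it
birationally, or by first passing to a projective bundle. We show that all of
these procedures can fail, even after an extension of the ground field.

Let $\Gamma$ be a group of order $N>1$, let $r\ge11$, and put $n=rN$. We let
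$\Gamma$ permute $n$ marked points freely, with $r$ orbits. The stack
$\mbar{1,n}$ of stable $n$-pointed curves of genus~$1$ is smooth and proper
over $\Z$ \cite{Kn}, hence so is
$$\X=[\mbar{1,n}/\Gamma].$$
Its generic stabilizer is trivial. Let $X$ be the coarse space of $\X_\Q$.
Our result is the following.

\par\medskip
\noindent{\bf Theorem.} {\em
{\rm (i)} Let $p$ be a prime dividing $N$ and let $K$ be a finite extension
of~$\Q_p$. Let $Y$ be a smooth proper geometrically connected variety over $K$
admitting a dominant rational map to $X_K$ whose general fiber is rationally
connected. Then, for $\ell\ne p$, the inertia group of $K$ acts on
$H^9(Y_{\overline K},\Q_\ell)$ with infinite image. In particular, $Y$ does
not have potentially good reduction.

{\rm (ii)} There is a smooth proper variety birational to $X$ with good
reduction at all primes not dividing $6N$.}
\par\medskip

\noindent Here good reduction means the existence of a smooth proper model,
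which may be an algebraic space. Part~(i) applies to every smooth proper $Y$
stably birational to $X_K$. Thus, for $p\ge5$, the variety $X$ has a
birational model with potentially good reduction at $p$ if and only if $p$
does not divide the order of~$\Gamma$. Taking $N$ divisible by~$6$, we see
that every finite set of primes containing $2$ and $3$ is the exact set of
primes of birationally bad reduction of some smooth proper stack over~$\Z$.

The closest earlier result is the destackification theorem of Bergh \cite{Be}
and Bergh and Rydh \cite{BR} for smooth tame stacks, of which (ii) is a direct
consequence. The new statement is (i). It says that in mixed characteristic
their theorem has no extension to wild stabilizers, even in a very weak
birational form. The most familiar wild quotients behave better: the Kummer
surface of an abelian surface with good reduction at~$2$ has potentially good
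reduction, by work of Lazda and Skorobogatov \cite{LS} and
Matsumoto~\cite{Ma}.

The cohomology of $\X$ is unramified at every $p\neq\ell$, so the obstruction
must come from elsewhere. Its source is the locus where an element of $\Gamma$
acts on the curve as a translation of order~$p$. This locus is a space of
cyclic covers of genus~$1$ curves, and such spaces carry cusp forms of higher
level, as in Petersen \cite{Pe}. The difficulty is that an arbitrary model $Y$
has no morphism to $X$, and cohomology contributed by exceptional divisors is
not in general a birational invariant. We get around this by fibering $X$ over
$M_{1,r}$, which is not uniruled, and by showing that on the fibers certain
exceptional divisors can neither disappear nor become linearly dependent. The
second point uses the computation with ages due to Reid and Tai, which was
applied to quotients of abelian varieties by Koll\'ar and Larsen~\cite{KL}.

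The theorem concerns function fields, and it has two limitations. It says
nothing about $\mbar{g,n}$ itself. It also does not decide whether every
motive in the cohomology of a smooth proper stack over $\Z$ occurs in some
unrelated smooth proper $\Z$-scheme.

Section~2 describes the fibration. The divisors in its fibers are studied in
section~3, and the cusp forms on a cover of its base in section~4. The theorem
is deduced in section~5. Throughout sections 2--4, we fix $p$, $K$ and $Y$ as
in~(i), choose an isomorphism $\overline K\cong\C$, and regard all varieties
as complex varieties.

\section{The fibration over $M_{1,r}$}
In this section we fiber $X$ and $Y$ over $B=M_{1,r}$. Since $r\geq5$, this is
a smooth variety carrying a universal curve.

Index the marked points by pairs $(i,h)$ with $1\le i\le r$ and $h\in\Gamma$.
To a smooth pointed curve $(C,x)$ of genus~$1$ we attach the line bundles
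$$L_i=\OO_C\Big(\sum_{h\in\Gamma}x_{i,h}\Big).$$
They are points of the genus~$1$ curve $\Pic^N(C)$, distinct if $x$ is
general. The assignment $(C,x)\mapsto(\Pic^N(C),L_1,\dots,L_r)$ is
$\Gamma$-invariant, so it defines a rational map $X\dashrightarrow B$.

Let $\Omega$ be an algebraic closure of $\C(B)$, and let $(E,b_1,\dots,b_r)$
be the pointed curve over $\Omega$ given by the generic point of $B$. We take
$b_1$ as origin. Put
$$A=\Big\{x\in E^n:\ \sum_{h\in\Gamma}x_{i,h}=b_i\ \text{ for }1\le i\le r\Big\}.$$
This is a torsor under an abelian variety of dimension $d=n-r$. The group
$$G=\Gamma\times E[N]$$
acts on $A$: the first factor permutes the coordinates, and the second
translates all of them by the same point. Write $F=A/G$. Note that $A$, $F$,
the \'etale group scheme $G$ and its action are all defined over $\C(B)$.

\begin{lm}\label{fiber}
The map $X\dashrightarrow B$ is dominant, and its geometric generic fiber is
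birational to $F$.
\end{lm}

\begin{proof}
If $x\in A$ has distinct coordinates, the sum map $\Pic^N(E)\to E$ shows that
$(E,x)$ lies over $(E,b)$. Conversely, let $(C,x)$ lie over $(E,b)$. The
isomorphism $(\Pic^N(C),L)\cong(E,b)$ is unique and makes $C$ an $E$-torsor.
A point $o\in C$ with $\OO_C(No)\cong L_1$ identifies $C$ with $E$ and $x$ with
a point of $A$. The possible points $o$ form an $E[N]$-torsor. Hence the fiber
of $M_{1,n}$ is birational to $A/E[N]$, and that of $X$ to~$A/G$.
\end{proof}

Let $\phi:Y\dashrightarrow B$ be the composite of $Y\dashrightarrow X$ and
$X\dashrightarrow B$. The next lemma is a standard property of maps to
non-uniruled varieties. It is the reason for the hypothesis $r\ge11$.

\begin{lm}\label{proper}
There are dense open subsets $U\subset B$ and $Y_U\subset Y$ such that $\phi$
restricts to a smooth proper morphism $Y_U\to U$.
\end{lm}

\begin{proof}
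Let $\overline B$ be a smooth projective compactification of $B$. Its Kodaira
dimension is $0$ for $r=11$ and $1$ for $r\ge12$ (\cite{BF}, Theorem~3), so it
is not uniruled. Let $Y'\subset Y\times\overline B$ be the closure of the graph
of $\phi$. Let $T\subset\overline B$ be the image of the part of $Y'$ lying
over the indeterminacy locus of $Y\dashrightarrow\overline B$. It is a closed
subset.

Over a point of indeterminacy, the fiber of $Y'\to Y$ is connected of positive
dimension. It is also rationally chain connected, because $Y'$ is dominated by
a variety obtained from $Y$ by blowing up smooth centers. Therefore every
point of $T$ lies on a rational curve in $\overline B$, and
$T\ne\overline B$. For an open subset $U\subset B\setminus T$, the preimage of
$U$ in $Y'$ is proper over $U$ and maps isomorphically onto an open subset
of~$Y$. It is smooth over $U$ once $U$ is small enough.
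\end{proof}

Denote by $V$ the geometric generic fiber of $Y_U\to U$. It is a smooth proper
connected variety over $\Omega$. By Lemma~\ref{fiber} it has a dominant
rational map $V\dashrightarrow F$ with rationally connected general fiber.

\section{The divisors in the fibers}
In this section we find divisors on $V$ that have independent cohomology
classes and determine subgroups of order $p$ of $E$.

We first record how $G$ acts on $A$. On the space of regular $1$-forms, $E[N]$
acts trivially, and $\Gamma$ acts by $r$ copies of its regular representation
with the invariants removed. Hence, if $h\in\Gamma$ has order $e>1$,
\begin{equation}\label{eigen}
\text{every $e$-th root of unity other than $1$ is an eigenvalue of $h$, of
multiplicity $n/e$.}
\end{equation}
The group $E[N]$ acts freely on $A$, so the stabilizer in $G$ of any point
injects into~$\Gamma$. By \eqref{eigen}, the fixed locus of a nontrivial
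element has codimension at least $n/2$. Thus $A\to F$ is \'etale over an open
subset $F^\circ$ whose complement has codimension at least~$2$.

Choose a projective resolution $F'\to F$ which is an isomorphism over
$F^\circ$. Choose also a smooth projective variety $W$ with a birational
morphism $W\to V$ such that $V\dashrightarrow F$ induces a morphism
$q:W\to F'$.

\begin{lm}\label{ghs}
Every prime divisor of $F'$ meets the image of the smooth locus of~$q$.
\end{lm}

\begin{proof}
Let $C\subset F'$ be a general complete intersection curve. It meets the given
divisor, and by Bertini's theorem $q$ is transverse to $C$. A proper morphism
onto a smooth curve with rationally connected general fiber has a section, by
the theorem of Graber, Harris and Starr \cite{GHS}. Along a section of
$q^{-1}(C)\to C$, the image of the differential of $q$ contains the tangent
line of $C$. By transversality it is the whole tangent space of~$F'$.
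\end{proof}

The field $\Omega(F)$ is algebraically closed in $\Omega(V)$. So the cover
$A\to F$ induces a Galois extension of $\Omega(V)$ with group $G$. Let
$\widetilde V\to V$ be the normalization of $V$ in this extension. It comes
with a $G$-equivariant rational map $\psi:\widetilde V\dashrightarrow A$,
which is defined in codimension~$1$ since $A$ is proper.

Call a prime divisor $D\subset V$ {\em ramified\/} if $\widetilde V\to V$ is
ramified over its generic point. The inertia group of $D$ is a cyclic subgroup
of $G$, well defined up to conjugacy. Its image in $E[N]$ is therefore a well
defined cyclic subgroup $I_D$. Let $\mathcal D$ be the finite set of those $D$
for which $p$ divides the order of $I_D$.

\begin{lm}\label{nonempty}
The set $\mathcal D$ is not empty.
\end{lm}

\begin{proof}
Take $h\in\Gamma$ and $P\in E[N]$, both of order $p$. The element
$\gamma=(h,P)$ has a fixed point on $A$. Indeed, a fixed point on $E^n$ is
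obtained by choosing one coordinate freely in each orbit of $h$. The sum of
the coordinates in that orbit is then $p$ times the chosen one plus a
constant, so the equations defining $A$ can be solved.

Let $H$ be the $p$-primary quotient of $E[N]$, regarded as a quotient of $G$,
and consider the corresponding $H$-cover of $F^\circ$. We claim that it is
ramified along some prime divisor of $F'$. If not, it extends to an \'etale
cover of $F'$, by purity of the branch locus. Choose formal coordinates $z_j$
at a fixed point of $\gamma$ with $\gamma^*z_j=\zeta^{a_j}z_j$, where $\zeta$
is a primitive $p$-th root of unity and $a_j>0$. For suitable power series
$f_j$, the arc $z_j=s^{a_j}f_j(s^p)$ has its generic point over $F^\circ$. It
descends to a point of $F^\circ$ with values in $\Omega((s^p))$, over which the
$H$-cover has monodromy generated by the image of $P$. This image is not zero.
But the point extends to a point of $F'$ with values in $\Omega[[s^p]]$, over
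which every \'etale cover splits. This proves the claim.

By Lemma~\ref{ghs}, the induced $H$-cover of $W$ is ramified. If $\mathcal D$
were empty, the induced $H$-cover of $V$ would be \'etale by purity, and so
would be its pull-back to~$W$.
\end{proof}

Let $\alpha$ be a nonzero regular $d$-form on $A$. The group $G$ multiplies it
by signs, so $\alpha^{\otimes2}$ descends to a nowhere vanishing pluricanonical
form on $F^\circ$. Its pull-back to $V$ is a rational section $\omega$ of
$(\wedge^dT^*_V)^{\otimes2}$.

\begin{lm}\label{age}
The section $\omega$ is regular and vanishes along every ramified divisor.
\end{lm}

\begin{proof}
Let $D\subset V$ be a prime divisor and let
$\widetilde D\subset\widetilde V$ be a prime divisor above it. We work near the
generic point of $\widetilde D$, where $\widetilde V$ is smooth and $\psi$ is a
morphism. If $D$ is not ramified, it follows at once that $\omega$ is regular
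along~$D$.

Suppose that the inertia group is generated by an element $\gamma$ of order
$e>1$. It fixes $\psi(\widetilde D)$ pointwise, so its image in $\Gamma$ has
order $e$ as well. Choose \'etale local coordinates $s,u_2,\dots,u_m$ such that
$s$ defines $\widetilde D$, the $u_j$ are invariant, and $\gamma^*s=\zeta s$
for a primitive $e$-th root of unity $\zeta$. Then $t=s^e$ and the $u_j$ are
\'etale local coordinates on $V$. Write
$\alpha=\alpha_1\wedge\dots\wedge\alpha_d$, with regular $1$-forms satisfying
$\gamma^*\alpha_i=\zeta^{a_i}\alpha_i$ and $0\le a_i<e$. Comparing
eigenvalues, we find
$$\psi^*\alpha_i=s^{a_i}\Big(f_{i1}\frac{dt}{t}+\sum_{j\ge2}f_{ij}\,du_j\Big),$$
where the $f_{ij}$ are regular and invariant. By \eqref{eigen},
$\sum a_i=n(e-1)/2$. Hence $\psi^*\alpha$ is $s^{n(e-1)/2}\,t^{-1}$ times a
regular form in the coordinates $t,u_j$. The order of $\omega$ along $D$ is
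therefore at least $n(e-1)/e-2$, which is positive because $n\ge22$.
\end{proof}

\begin{lm}\label{independent}
The classes of the ramified divisors are linearly independent in
$H^2(V,\Q_\ell(1))$.
\end{lm}

\begin{proof}
A morphism from $W$ to an abelian variety contracts the general fiber of~$q$.
It thus induces a $G$-invariant morphism on $A$, which is constant because $A$
has no nonzero $\Gamma$-invariant $1$-form. So $\Pic^0(V)=0$. If the classes
were dependent, there would consequently be a nonconstant rational function $f$
on $V$ whose divisor is supported on the ramified divisors.

By Lemma~\ref{age}, $f\omega^{\otimes m}$ is a regular tensor on $V$ for large
$m$, and its pull-back to $W$ is regular too. The pull-back of $\omega$ does
not vanish at any point of $q^{-1}(F^\circ)$ where $q$ is smooth. So $f$ is
regular at all such points. In particular $f$ is regular on a general fiber of
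$q$, which is proper and connected. It follows that $f\in\Omega(F)$. By
Lemma~\ref{ghs}, $f$ has no pole along any prime divisor of $F^\circ$. As $F$
is normal and proper and $F\setminus F^\circ$ has codimension at least~$2$, the
function $f$ is constant, a contradiction.
\end{proof}

We now spread these divisors out over the base. Let $B_0\to B$ be the finite
\'etale cover parametrizing the subgroups of order $p$ of the universal
elliptic curve. It is connected, since the modular curve $Y_0(p)$ is connected
and $B\to\mathcal M_{1,1}$ is smooth with connected fibers.

\begin{pr}\label{gysin}
After shrinking $U$, there is a nonempty finite \'etale cover $U'\to U$, with
an \'etale morphism $U'\to B_0$, and an algebraic correspondence inducing
injections
$$H^j(U',\Q)(-1)\longrightarrow H^{j+2}(Y_U,\Q)\qquad\text{for all }j.$$
\end{pr}

\begin{proof}
The group $\Gal(\Omega/\C(B))$ permutes the set $\mathcal D$, which is nonempty
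by Lemma~\ref{nonempty}. Sending $D$ to the unique subgroup of order $p$ of
$I_D$ is equivariant for this action. After shrinking $U$, the set $\mathcal D$
therefore defines a finite \'etale cover $\pi:U'\to U$ and a $B$-morphism
$U'\to B_0$. The divisors themselves define a divisor $Z$ on $Y_U\times_UU'$.
Consider the map
$$\xi\longmapsto \mathrm{pr}_{1*}\big([Z]\cup\mathrm{pr}_2^*\,\xi\big).$$
It is induced by a morphism
$$\pi_*\Q(-1)[-2]\longrightarrow R\phi_*\Q$$
in the derived category of sheaves on $U$. On cohomology sheaves of degree~$2$,
this morphism sends the basis vector indexed by $D$ to the class of $D$. So it
is injective there, by Lemma~\ref{independent}.

Since $\phi$ is smooth and proper, $R\phi_*\Q$ is isomorphic to
$\bigoplus_iR^i\phi_*\Q[-i]$, and the local systems $R^i\phi_*\Q$ are
semisimple (\cite{BBD},~6.2.5). Our morphism thus has a left inverse, and it
induces injections on hypercohomology.
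\end{proof}

\section{The cusp forms of the base}
In this section we exhibit a ramified Galois representation in the cohomology
of~$U'$. Let $\varepsilon:\E\to\mathcal Y_0(p)$ be the universal elliptic curve
over the stack of elliptic curves with a subgroup of order $p$. Put
$$S=\operatorname{Im}\big(H^1_c(\mathcal Y_0(p),\Sym^6R^1\varepsilon_*\Q)\to
H^1(\mathcal Y_0(p),\Sym^6R^1\varepsilon_*\Q)\big).$$
We use the following facts, due to Eichler, Shimura and Deligne \cite{De1}.
The space $S$ is a pure Hodge substructure of $H^7(\E^6,\Q)$, where $\E^6$ is
the sixth fiber power, and its Hodge types are $(7,0)$ and $(0,7)$. The part of
type $(7,0)$ consists of the classes of the forms
$$f(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_6,$$
with $f$ a cusp form of weight~$8$ for $\Gamma_0(p)$. These forms extend
holomorphically to the Kuga--Sato compactifications. Finally, $S\otimes\Q_\ell$
is stable under the Galois group, and its constituents over
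$\overline\Q_\ell$ are the representations attached to the eigenforms.

\begin{lm}\label{ramified}
The inertia group at $p$ acts on $S\otimes\Q_\ell$ with infinite image.
\end{lm}

\begin{proof}
The forms $E_4(\tau)^2$, $E_4(\tau)E_4(p\tau)$ and $E_4(p\tau)^2$ are linearly
independent, because $E_4(\tau)/E_4(p\tau)$ is not constant. The group
$\Gamma_0(p)$ has two cusps, so some nonzero combination of them is a cusp
form. There are no cusp forms of weight~$8$ and level~$1$. Hence there is a
newform of weight~$8$, level~$p$ and trivial character. Its local component at
$p$ is an unramified twist of the Steinberg representation. By local--global
compatibility (\cite{Ca}, Th\'eor\`eme~(A)), inertia acts on its $\ell$-adic
representation through a nontrivial unipotent group, which is infinite.
\end{proof}

\begin{lm}\label{survive}
For every dominant morphism from a smooth variety $T$ to $\E^6$, the pull-back
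$S\to H^7(T,\Q)$ is injective.
\end{lm}

\begin{proof}
A nonzero cusp form pulls back to a nonzero $7$-form on $T$, which extends
holomorphically to a smooth compactification. Such a form has a nonzero class
in $H^7(T,\C)$, by the degeneration of the logarithmic Hodge spectral sequence
(\cite{De2},~3.2.13). So the kernel is a rational Hodge substructure of $S$
with no part of type $(7,0)$. By Hodge symmetry it is zero.
\end{proof}

\section{The proof of the theorem}
We begin with (i). Forgetting all but seven marked points gives a dominant
morphism $B_0\to\E^6$. By Lemma~\ref{survive} and Proposition~\ref{gysin}, the
composite
$$S(-1)\longrightarrow H^7(U',\Q)(-1)\longrightarrow H^9(Y_U,\Q)$$
is injective. It is a morphism of mixed Hodge structures, and its source is
pure of weight~$9$. Its image therefore lies in $W_9H^9(Y_U,\Q)$. This subspace
is the image of $H^9(Y,\Q)$, since $Y$ is a smooth compactification of $Y_U$
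(\cite{De2},~3.2.17).

The open sets $U$ and $Y_U$, the cover $U'$, its morphism to $\E^6$ and the
divisor $Z$ are all defined over a finite extension $K'$ of $K$. By the
comparison between Betti and \'etale cohomology, $S\otimes\Q_\ell(-1)$ is a
subquotient of $H^9(Y_{\overline K},\Q_\ell)$ as a representation of
$\Gal(\overline K/K')$. Lemma~\ref{ramified} now shows that inertia acts on
$H^9(Y_{\overline K},\Q_\ell)$ with infinite image. If $Y$ had good reduction
over a finite extension of $K$, smooth and proper base change would make this
image finite. This proves~(i).

For (ii), recall that the order of the automorphism group of a stable pointed
curve of genus~$1$ divides~$24$. The orders of the stabilizers of $\X$
therefore divide $24N$, so $\X$ is tame over $\Z[1/6N]$. The destackification
theorem \cite{BR} states that a smooth tame stack of finite presentation over
a quasi-compact base can be transformed, by blowing up smooth centers and
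taking roots along smooth divisors, into a stack whose coarse space is smooth
over the base. Applied to $\X$ over $\Z[1/6N]$, it yields a coarse space which
is smooth and proper, and whose generic fiber is birational to~$X$.
This proves~(ii). \qed

\end{document}
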